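\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{abstract}
We study the wave operators for short-range perturbations of a Hamiltonian $P(D)$ on $\R^d$ or $\Z^d$. We show that boundedness on a single $L^p$ space, $p\neq2$, forces scattering to conserve the quantity $(P'')^{-1}\nabla P\cdot\nabla P$. It follows that, in every dimension $d\geq2$ and for every $p\neq2$, Yajima's boundedness theorem fails in two basic settings: on the lattice, for every non-zero potential which is $O(|x|^{-d-\epsilon})$, and on $\R^d$, for every continuous short-range potential which is periodic and non-constant in time.
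\end{abstract}

\title{On the unboundedness of wave operators on $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The wave operators of a Schr\"odinger equation
\begin{equation}\label{eq}
i\partial_tu=(H_0+V(t,x))u
\end{equation}
are the strong limits in $L^2$
\begin{equation}\label{wave}
W_\pm=\lim_{t\to\pm\infty}U(0,t)e^{-itH_0},
\end{equation}
where $U(t,s)$ is the propagator of \eqref{eq}. The scattering operator is $S=W_+^*W_-$. In this paper $x$ ranges over $X=\R^d$ or $X=\Z^d$, and $H_0=P(D)$ is a Fourier multiplier. Its symbol $P$ is a real polynomial in the first case and a real trigonometric polynomial in the second. The potential is real and continuous, and for some $T>0$ and $\rho>1$ it satisfies
\begin{equation}\label{pot}
V(t+T,x)=V(t,x),\qquad |V(t,x)|\leq C\la x\ra^{-\rho}.
\end{equation}
Static potentials $V=V(x)$ are included, with $T$ arbitrary. For them we set $H=H_0+V$, and we have $F(H)W_\pm=W_\pm F(H_0)$. Thus $L^p$ bounds for $W_\pm$ and their adjoints carry the $L^p$ estimates for functions of $H_0$ over to the continuous part of $H$.

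The basic result is due to Yajima \cite{yajima95}. If $H_0=-\Delta$ on $\R^d$, $d\geq3$, $V$ is static and sufficiently regular and decaying, and zero is neither an eigenvalue nor a resonance, then $W_\pm$ are bounded on $L^p$ for $1\leq p\leq\infty$. We refer to \cite{weder,yajima99} for $d=1,2$, to \cite{bs} for structure formulas, and to \cite{eg} for powers of the Laplacian. Thresholds, or a lack of smoothness of $V$ \cite{egg}, may destroy boundedness, but the examples we know of concern exponents away from $2$.

Two natural extensions have, to our knowledge, remained undecided. The first is to the discrete Laplacian on $\Z^d$, whose symbol is
\begin{equation}\label{disc}
P(\xi)=\sum_{j=1}^d(2-2\cos\xi_j).
\end{equation}
Cuccagna \cite{cuccagna} proved $\ell^p$-boundedness, $1<p<\infty$, for $d=1$, and we know of no result, positive or negative, for $d\geq2$. The second is to time-periodic potentials on $\R^d$. Their $L^2$ scattering theory is classical \cite{yajima77}, and Strichartz estimates are available \cite{goldberg}. Soffer and Wu \cite{sw} obtained $L^p$ bounds for wave operators under other kinds of time dependence, for instance of Mikhlin type.

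An example indicates what to expect. Take $d=1$, $H_0=-\partial_x^2$ and $V=v(x)\cos\omega t$. To first order in $v$, part of the incoming wave gains the energy $\omega$. For positive frequencies, the transmitted portion of this part has the form
\begin{equation}\label{model}
\int e^{ix\varphi(\eta)}\sigma(\eta)\hat f(\eta)\,d\eta,\qquad\varphi(\eta)=\sqrt{\eta^2+\omega}.
\end{equation}
Cordero, Nicola and Rodino \cite[Theorem 1.1]{cnr} found that Fourier integral operators of this kind, with a non-linear $\varphi$, fail to be globally bounded on $L^p$. This is a manifestation of the Beurling--Helson phenomenon \cite{bh}. For static potentials on the lattice, energy is conserved and no term like \eqref{model} occurs. Nevertheless, both questions have a negative answer.

\begin{theorem}\label{lattice}
Let $d\geq2$, let $H_0$ be the discrete Laplacian on $\Z^d$, and let $V\neq0$ be a static potential satisfying \eqref{pot} with $\rho>d$. Let $1\leq p\leq\infty$, $p\neq2$. Then neither $W_+$ nor $W_-$ is bounded on $\ell^p(\Z^d)$. Nor is there any operator $A$, bounded on $\ell^2$ and on $\ell^p$, such that $HA=AH_0$ and whose range is dense in the absolutely continuous subspace of $H$.

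For $1<\rho\leq d$ the same conclusions hold, unless $S=I$.
\end{theorem}

\begin{theorem}\label{periodic}
Let $d\geq2$, $H_0=-\Delta$ on $\R^d$, and let $V$ satisfy \eqref{pot}. If $W_+$ or $W_-$ is bounded on $L^p(\R^d)$ for some $1\leq p\leq\infty$, $p\neq2$, then $V$ does not depend on $t$.
\end{theorem}

No spectral hypothesis is made. In particular, Theorem \ref{lattice} applies to a potential supported at one site, however small. Both results come from a single theorem, for which we need one more object.

\medskip
{\bf A second conservation law.} We assume from now on that the Hessian $P''$ satisfies $\det P''\not\equiv0$. On the open set of full measure
\[
\cO=\{\xi:\ \nabla P(\xi)\neq0,\ \det P''(\xi)\neq0\}
\]
we define
\begin{equation}\label{q}
q(\xi)=P''(\xi)^{-1}\nabla P(\xi)\cdot\nabla P(\xi).
\end{equation}
For $P=|\xi|^2$ we have $q=2P$. For \eqref{disc} we have $q=2\sum_j\sin^2\xi_j/\cos\xi_j$, which is not a function of $P$ when $d\geq2$.

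\begin{theorem}\label{main}
Let $d\geq1$ and let $V$ satisfy \eqref{pot}. Let $A$ be a bounded operator on $L^2(X)$ such that
\begin{equation}\label{inter}
U(T,0)A=Ae^{-iTH_0},
\end{equation}
and suppose that $A$ is bounded on $L^p(X)$ for some $1\leq p\leq\infty$, $p\neq2$.

$(a)$ The operators $W_+^*A$ and $W_-^*A$ commute with every bounded Borel function of $q(D)$.

$(b)$ If $\nabla P$ and $\nabla q$ are linearly independent at some point of $\cO$, then $W_+^*A=W_-^*A$.
\end{theorem}

One may take $A=W_\pm$. Then $(a)$ says that $S$ conserves $q$, and $(b)$ says that $S=I$. We shall see that the hypothesis of $(b)$ holds for every finite-range Hamiltonian on $\Z^d$, $d\geq2$, whose hopping vectors span $\R^d$.

\medskip
{\bf Dilations in the time-energy plane.} The proof starts from the main device of \cite{cnr}. There a dyadic box of phase space, of size $2^k\times2^j$, is turned into a cube by a dilation. The phase then has bounded derivatives of order $\geq2$, and Gabor atoms follow the canonical transformation. We apply this device to time and energy. The box in which $t\asymp R$ and the energy is bounded becomes a cube after a dilation by $R^{1/2}$. In \cite{cnr} the bounds on the rescaled phase yield continuity. Here we compute its limit as $R\to\infty$: the second derivative tends to $q$ and the higher ones tend to zero. Along each ray, the far field is therefore a solution of the one-dimensional free Schr\"odinger equation, evaluated at the ``time'' $q$. A sum of Gabor atoms arranged along a Besicovitch set shows that an $L^p$-bounded operator cannot connect two different values of $q$.

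Several other ideas are borrowed. The use of Besicovitch sets against $L^p$ bounds is due to Fefferman \cite{fefferman}; see \cite{kt} for an application to differential operators. The construction below follows Keich \cite{keich}. That an extra conserved function of the momentum rules out scattering, because it can be used to move wave packets apart, is a principle from physics \cite{cm,shankar}. The last step of Theorem \ref{periodic} is the high-velocity method of Enss and Weder \cite{ew}. For finitely supported potentials, the fact that $S=I$ implies $V=0$ on the lattice is contained in the work of Isozaki and Korotyaev \cite{ik}.

\medskip
Section \ref{s2} contains the construction of one-dimensional wave packets, and Section \ref{s3} collects what we need about wave operators. The dilation argument is carried out in Section \ref{s4}. Theorem \ref{main} is proved in Section \ref{s5}, and Theorems \ref{lattice} and \ref{periodic} in Section \ref{s6}. In Section \ref{s7} we discuss the hypotheses and treat other Hamiltonians.

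\medskip
\textbf{Notation.} We write $\la x\ra=(1+|x|^2)^{1/2}$ and $\hat f(\xi)=\int_Xe^{-ix\cdot\xi}f(x)\,dx$, with counting measure on $\Z^d$. In the latter case $\xi\in(\R/2\pi\Z)^d$. The inner product $\la\cdot,\cdot\ra$ is linear in its first argument, $\|\cdot\|_p$ is the $L^p$ norm, and $p'$ is the conjugate exponent. An operator $A$ on $L^2$ is called bounded on $L^p$ if $\|Af\|_p\leq C\|f\|_p$ for $f\in L^2\cap L^p$. The symbol $\lesssim$ stands for an inequality up to a constant.

\section{Preliminary results on wave packets}\label{s2}

\subsection{Besicovitch sets}
We need a family of strips which is compressed at every point of one interval and disjoint over another.

\begin{lemma}\label{besic}
Let $I_1,I_2\subset\R$ be disjoint compact intervals and $\epsilon>0$. There exist $N\geq1$, $\delta>0$ and affine functions $\ell_1,\dots,\ell_N$ such that the intervals $J_j(\kappa)=(\ell_j(\kappa),\ell_j(\kappa)+\delta)$ have the following properties.

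$(i)$ For every $\kappa\in I_1$, $\big|\bigcup_jJ_j(\kappa)\big|\leq\epsilon N\delta$.

$(ii)$ For every $\kappa\in I_2$, they are pairwise disjoint.
\end{lemma}

\begin{proof}
After an affine change of $\kappa$, we have $I_1\subset[0,1-c]$ and $I_2\subset[1+c,\infty)$ for some $0<c<1$. Put $N=2^n$, $\delta=c2^{-n}$ and
\[
\ell_\sigma(\kappa)=\sum_{i=1}^n\sigma_i2^{-i}\Big(\kappa-\frac in\Big),\qquad\sigma\in\{0,1\}^n.
\]
If $\kappa\in I_2$ and $\sigma,\sigma'$ first differ at the index $k$, then
\[
|\ell_\sigma(\kappa)-\ell_{\sigma'}(\kappa)|\geq\Big(\kappa-\frac kn\Big)\Big(2^{-k}-\sum_{i=k+1}^n2^{-i}\Big)\geq c2^{-n}.
\]
This is $(ii)$. If $\kappa\in I_1$, choose $k$ with $k-1\leq n\kappa<k$. Once $\sigma_1,\dots,\sigma_{k-1}$ are fixed, $\ell_\sigma(\kappa)$ varies in an interval of length at most $\sum_{i\geq k}2^{-i}(i-k+1)/n=2^{2-k}/n$. The union in $(i)$ therefore has measure at most
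\[
2^{k-1}\big(2^{2-k}/n+\delta\big)\leq2/n+c2^{-cn}.
\]
Since $N\delta=c$, it suffices to take $n$ large.
\end{proof}

\subsection{The Schr\"odinger flow on the line}
For $g\in\cS(\R)$ and $\kappa\in\R$ we write
\begin{equation}\label{gk}
g(y)=\int e^{-isy}\gamma(s)\,ds,\qquad g_\kappa(y)=\int e^{-isy+i\kappa s^2/2}\gamma(s)\,ds.
\end{equation}
Thus $\|g_\kappa\|_2=\|g\|_2$. We denote by $\cS_0$ the dense subspace of $\cS(\R)$ on which $\gamma\in C_0^\infty(\R)$. For a compact interval $I$, the quantity
\[
\|g\|_{p,I}=\sup_{\kappa\in I}\|g_\kappa\|_p
\]
is a continuous norm on $\cS(\R)$.

\begin{proposition}\label{fail}
Let $I_1,I_2$ be disjoint compact intervals and $1<p<\infty$, $p\neq2$. There is no constant $C$ such that
\begin{equation}\label{false}
\|g\|_2^2\leq C\|g\|_{p,I_1}\|g\|_{p',I_2},\qquad\forall g\in\cS_0.
\end{equation}
\end{proposition}

\begin{proof}
By symmetry we may take $p<2$. If \eqref{false} holds, it extends to all of $\cS(\R)$. Let $\ell_j(\kappa)=\alpha_j+\beta_j\kappa$ be as in Lemma \ref{besic}. Fix $\chi\in C_0^\infty(0,1)$ with $\|\chi\|_2=1$, and set $\phi(y)=\delta^{-1/2}\chi(y/\delta)$. For large $\Lambda$ consider the sum of Gabor atoms
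\[
g(y)=\Lambda^{-1/2}\sum_{j=1}^Ne^{-i\Lambda\beta_jy}\phi(y/\Lambda-\alpha_j).
\]
A translation and a dilation of $s$ in \eqref{gk} give
\[
\Lambda^{1/2}g_\kappa(\Lambda y)=\sum_je^{i\Lambda^2(\kappa\beta_j^2/2-\beta_jy)}\,\phi_{\kappa/\Lambda^2}(y-\ell_j(\kappa)).
\]
Let $G_\kappa$ be the same sum with $\phi$ in place of $\phi_{\kappa/\Lambda^2}$. As $\Lambda\to\infty$, the difference between the two sums tends to zero in $L^p$, $L^2$ and $L^{p'}$, uniformly for $\kappa\in I_1\cup I_2$.

For $\kappa\in I_2$ the terms of $G_\kappa$ have disjoint supports, so that
\[
\|G_\kappa\|_2=N^{1/2},\qquad\|G_\kappa\|_{p'}=N^{1/p'}\delta^{1/2-1/p}\|\chi\|_{p'}.
\]
In particular $\|g\|_2\to N^{1/2}$. By conservation of the $L^2$ norm, $\|G_\kappa\|_2\to N^{1/2}$ uniformly for $\kappa\in I_1$ as well. For these $\kappa$, Lemma \ref{besic} $(i)$ and H\"older's inequality yield
\[
\|G_\kappa\|_p\leq(N^{1/2}+o(1))(\epsilon N\delta)^{1/p-1/2}.
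\]
The powers of $\Lambda$ cancel in the product in \eqref{false}. Letting $\Lambda\to\infty$ we obtain $N\leq CN\epsilon^{1/p-1/2}\|\chi\|_{p'}$, which is false for small $\epsilon$.
\end{proof}

\section{Preliminary results on wave operators}\label{s3}
The material of this section is a form of Cook's method. We set
\[
\cI(f)=\int_\R\|\la x\ra^{-\rho}e^{-itH_0}f\|_2\,dt.
\]

\begin{lemma}\label{cook}
Let $\hat f\in C_0^\infty(\cO)$.

$(a)$ There is $c>0$ such that, for every $N$,
\begin{equation}\label{nonstat}
|e^{-itH_0}f(x)|\leq C_N\la t\ra^{-N},\qquad|x|\leq c|t|.
\end{equation}
Moreover $\cI(f)<\infty$.

$(b)$ If $\nabla P$ and $\nabla q$ are linearly independent on $\supp\hat f$, then $\cI(e^{i\lambda q(D)}f)\lesssim\la\lambda\ra^{1-\rho}$ for $\lambda\in\R$.
\end{lemma}

\begin{proof}
If $|\nabla P|\geq2c$ on $\supp\hat f$, the phase $x\cdot\xi-tP(\xi)$ has gradient of size at least $c|t|$ for $|x|\leq c|t|$. Integration by parts gives \eqref{nonstat}. For $|x|>c|t|$ we use the weight and the conservation of the $L^2$ norm. Hence $\|\la x\ra^{-\rho}e^{-itH_0}f\|_2\lesssim\la t\ra^{-\rho}$.

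In case $(b)$ we have $|t\nabla P-\lambda\nabla q|\geq c'(|t|+|\lambda|)$ on $\supp\hat f$. The same argument gives the bound $(1+|t|+|\lambda|)^{-\rho}$, which we integrate in $t$.
\end{proof}

Since $V$ is bounded, the unitary propagator is given by the Dyson series, and $\Omega(t)=U(0,t)e^{-itH_0}$ satisfies
\begin{equation}\label{duh}
\Omega(t_2)f-\Omega(t_1)f=i\int_{t_1}^{t_2}U(0,t)V(t)e^{-itH_0}f\,dt.
\end{equation}
The functions in Lemma \ref{cook} are dense in $L^2$. So the limits \eqref{wave} exist, they are isometries, and
\begin{equation}\label{diff}
\|(W_+-W_-)f\|_2\lesssim\cI(f).
\end{equation}
From $U(t+T,s+T)=U(t,s)$ we get
\begin{equation}\label{interW}
U(T,0)W_\pm=W_\pm e^{-iTH_0}.
\end{equation}
We also record the Born approximation.

\begin{lemma}\label{born}
If $\hat f\in C_0^\infty(\cO)$, then
\[
\Big|i\la(S-I)f,f\ra-\int_\R\la V(t)e^{-itH_0}f,e^{-itH_0}f\ra\,dt\Big|\lesssim\cI(f)^2,
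\]
with a constant depending only on $V$.
\end{lemma}

\begin{proof}
We have $S-I=(W_+-W_-)^*W_-$, so \eqref{duh} gives
\[
i\la(S-I)f,f\ra=\int_\R\la U(t,0)W_-f,V(t)e^{-itH_0}f\ra\,dt.
\]
By \eqref{duh} again, $\|U(t,0)W_-f-e^{-itH_0}f\|_2=\|W_-f-\Omega(t)f\|_2\lesssim\cI(f)$.
\end{proof}

\section{Estimates for the rescaled waves}\label{s4}
We call an open ball $B$ of radius less than $1$ \emph{admissible} if its closure has a neighbourhood in $\cO$ on which both $\nabla P$ and $\xi\mapsto(P(\xi),\xi')$ are diffeomorphisms onto their images. Here $\xi'$ is a suitable choice of $d-1$ coordinates, and it is absent if $d=1$. All sufficiently small balls centred at a given point of $\cO$ are admissible.

Given such a ball, $a\in C_0^\infty(B)$, $E\in\R$ and $g\in\cS_0$, we define $f_R$, $R\geq1$, by
\begin{equation}\label{fR}
\hat f_R(\xi)=R^{1/4}g\big(R^{1/2}(P(\xi)-E)\big)e^{-iRP(\xi)}a(\xi).
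\end{equation}
This is a free wave at time $R$, with an energy profile dilated by $R^{1/2}$. Plancherel's theorem in the coordinates $(P,\xi')$ shows that $\|f_R\|_2$ is bounded. With $\gamma$ as in \eqref{gk}, we have
\begin{equation}\label{superp}
f_R(x)=R^{1/4}\int\gamma(s)e^{isR^{1/2}E}K(R+sR^{1/2},x)\,ds,
\end{equation}
where
\[
K(t,x)=(2\pi)^{-d}\int e^{i(x\cdot\xi-tP(\xi))}a(\xi)\,d\xi.
\]

\begin{proposition}\label{asym}
Let $1<p<\infty$ and $I=q(\overline B)$. There is a constant $C$, independent of $g$, such that
\[
\limsup_{R\to\infty}R^{-(d-\frac12)(\frac1p-\frac12)}\|f_R\|_{L^p(X)}\leq C\|g\|_{p,I}.
\]
\end{proposition}

\begin{proof}
Formula \eqref{superp} defines $f_R$ on all of $\R^d$, and $f_R=f_R*\phi$ for a Schwartz function $\phi$ depending only on $B$. By H\"older's inequality, $\|f_R\|_{\ell^p(\Z^d)}\lesssim\|f_R\|_{L^p(\R^d)}$. Hence we may suppose $X=\R^d$.

Let $\Xi$ be the local inverse of $\nabla P$, and let $L(u)=u\cdot\Xi(u)-P(\Xi(u))$, so that $\nabla L=\Xi$. The method of stationary phase \cite[Section 7.7]{hormander} gives, for $t\geq1$ and every $N$,
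\begin{equation}\label{sp}
K(t,x)=t^{-d/2}e^{itL(x/t)}\sum_{j<N}t^{-j}b_j(x/t)+O\big(t^{-N}\la x/t\ra^{-N}\big),
\end{equation}
where the $b_j$ are smooth and supported in $\nabla P(\supp a)$. We take $N=2d+1$. The remainder then contributes $O(R^{1/4+d/p-N})$ to $\|f_R\|_p$, which is negligible. Let $\tilde f_R$ be the contribution of the main term.

We now dilate. Put
\[
h=R^{-1/2},\qquad x=Ru,\qquad t=R\theta,\qquad\theta=1+hs.
\]
Since $\gamma$ has compact support, for large $R$ the function $\tilde f_R(Ru)$ vanishes unless $u=\nabla P(\xi)$ with $\xi\in B$. The phase in \eqref{sp} is $R\theta L(u/\theta)$, and
\[
\partial_\theta\big[\theta L(u/\theta)\big]=-P(\Xi(u/\theta)),\qquad
\partial^2_\theta\big[\theta L(u/\theta)\big]=\theta^{-1}q(\Xi(u/\theta)).
\]
In the second identity we used $\Xi'=(P'')^{-1}$. By Taylor's formula the total phase in \eqref{superp} equals
\[
RL(u)-sy+\tfrac12q(\xi)s^2+O(h),\qquad y=\frac{P(\xi)-E}{h}.
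\]
The amplitude in \eqref{sp} equals $R^{-d/2}(b_0(u)+O(h))$. In both expressions the error is $O(h)$ together with all its $s$-derivatives, uniformly for $s\in\supp\gamma$ and $\xi\in B$. Integrating by parts twice in the error term, we obtain
\begin{equation}\label{profile}
|\tilde f_R(Ru)|\leq R^{1/4-d/2}\big(\|b_0\|_\infty|g_{q(\xi)}(y)|+C_gh\la y\ra^{-2}\big).
\end{equation}

We integrate the $p$-th power of \eqref{profile} in the variables $(y,\xi')$, for which $dx\lesssim R^dh\,dy\,d\xi'$. This produces the factor $R^{1/4-d/2}(R^dh)^{1/p}$, which is the power of $R$ in the statement. The last term in \eqref{profile} contributes $O(h)$ times this factor.

Let $\tilde B$ and $\tilde q$ be $\overline B$ and $q$ written in the coordinates $(P,\xi')$. It remains to estimate
\[
\iint\mathbf 1_{\tilde B}(E+hy,\xi')\,|g_{\tilde q(E+hy,\xi')}(y)|^p\,dy\,d\xi'.
\]
The variable $\xi'$ ranges over a bounded set, and $|g_\kappa(y)|\leq C_g\la y\ra^{-2}$ for $\kappa\in I$. As $\tilde B$ is closed, Fatou's lemma bounds the upper limit as $h\to0$ by
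\[
\int\mathbf 1_{\tilde B}(E,\xi')\,\|g_{\tilde q(E,\xi')}\|_p^p\,d\xi'\leq C_B\|g\|_{p,I}^p.\qedhere
\]
\end{proof}

The waves $f_R$ are outgoing and far from the origin, so that $W_+$ hardly changes them.

\begin{lemma}\label{out}
We have $\|W_+f_R-f_R\|_2\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $R$ be large and $t\geq0$. The function $e^{-itH_0}f_R$ is given by \eqref{superp} with the time $R+t+sR^{1/2}\geq(R+t)/2$. By \eqref{nonstat} it is $O(R^{1/4}(R+t)^{-N})$ for $|x|\leq c(R+t)/2$. Its $L^2$ norm is bounded, and therefore
\[
\|V(t)e^{-itH_0}f_R\|_2\lesssim(R+t)^{-\rho}.
\]
Now \eqref{duh}, with $t_1=0$ and $t_2\to\infty$, gives the bound $O(R^{1-\rho})$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}
By interpolation with $L^2$ we may assume $1<p<\infty$. Replacing $P$ and $V(t,x)$ by $-P$ and $-V(-t,x)$ exchanges $W_+$ and $W_-$, changes $q$ into $-q$, and preserves \eqref{inter}. In part $(a)$ it is therefore enough to consider
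\[
M=W_+^*A.
\]
By \eqref{inter} and \eqref{interW}, $M$ commutes with the unitary operator $e^{-iTH_0}$. Hence it commutes with $F(H_0)$ for every continuous function $F$ of period $\omega=2\pi/T$.

\subsection{Conservation of $q$}
Let $B_1,B_2$ be admissible balls such that the intervals $I_j=q(\overline B_j)$ are disjoint and the intervals $P(\overline B_j)$ have length less than $\omega$. Let $\hat f_j=a_j\in C_0^\infty(B_j)$. We claim that
\begin{equation}\label{claim}
\la Mf_1,f_2\ra=0.
\end{equation}

The spectral measure of $H_0$ associated with the vectors $f_1$ and $M^*f_2$ is absolutely continuous. Thus there is $m\in L^1(\R)$, vanishing outside $P(\overline B_1)$, such that
\[
\la MF(H_0)f_1,f_2\ra=\int F(e)m(e)\,de
\]
for all bounded Borel functions $F$. If \eqref{claim} fails, $m$ has a Lebesgue point $E_1\in P(\overline B_1)$ with $m(E_1)\neq0$. The progression $E_1+\omega\Z$ has at most one point in $P(\overline B_2)$. We call it $E_2$ if it exists, and otherwise we put $E_2=E_1$.

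Fix $g\in\cS_0$, and let $f_{j,R}$ be defined by \eqref{fR} with $a=a_j$ and $E=E_j$. We let $R\to\infty$ through multiples of $T$, so that
\[
F_R(e)=R^{1/4}e^{-iRe}\sum_{n\in\Z}g\big(R^{1/2}(e-E_1-n\omega)\big)
\]
has period $\omega$. On $P(\overline B_j)$, the terms other than the one centred at $E_j$ add up to $O(R^{-N})$ for every $N$. Hence $F_R(H_0)f_j=f_{j,R}+o(1)$ in $L^2$. Since $M$ commutes with $F_R(H_0)$,
\begin{align*}
\la Mf_{1,R},f_{2,R}\ra&=\int|F_R(e)|^2m(e)\,de+o(1)\\
&=\int R^{1/2}\big|g(R^{1/2}(e-E_1))\big|^2m(e)\,de+o(1).
\end{align*}
The last expression tends to $m(E_1)\|g\|_2^2$, because $E_1$ is a Lebesgue point.

On the other hand, by Lemma \ref{out},
\[
\la Mf_{1,R},f_{2,R}\ra=\la Af_{1,R},W_+f_{2,R}\ra=\la Af_{1,R},f_{2,R}\ra+o(1),
\]
and by hypothesis
\begin{equation}\label{use}
|\la Af_{1,R},f_{2,R}\ra|\lesssim\|f_{1,R}\|_p\|f_{2,R}\|_{p'}.
\end{equation}
We apply Proposition \ref{asym} to both factors. The powers of $R$ cancel, and we find
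\[
|m(E_1)|\,\|g\|_2^2\leq C\|g\|_{p,I_1}\|g\|_{p',I_2},
\]
with $C$ independent of $g$. This contradicts Proposition \ref{fail} and proves \eqref{claim}.

Now let $\tau\in\R$. By a partition of unity, \eqref{claim} holds whenever one of $\hat f_1,\hat f_2$ lies in $C_0^\infty(\cO\cap\{q<\tau\})$ and the other in $C_0^\infty(\cO\cap\{q>\tau\})$. For all but countably many $\tau$ the set $\{q=\tau\}$ has measure zero. For these $\tau$ we conclude by density that $M$ commutes with the projection $\mathbf 1_{(-\infty,\tau)}(q(D))$. These projections are strongly left continuous in $\tau$, so the same is true for every $\tau$. Part $(a)$ follows.

\subsection{Absence of scattering}
The $2\times2$ minors of the pair $(\nabla P,\nabla q)$ are quotients of real-analytic functions defined on the whole frequency space. Under the hypothesis of $(b)$, the two gradients are therefore independent on an open set $\cO'\subset\cO$ of full measure.

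Let $f\in L^2$ and $\hat\psi\in C_0^\infty(\cO')$. By $(a)$, the operator $(W_+-W_-)^*A$ commutes with $e^{i\lambda q(D)}$. Thus, for every $\lambda\in\R$,
\[
\la(W_+-W_-)^*Af,\psi\ra=\la Ae^{i\lambda q(D)}f,(W_+-W_-)e^{i\lambda q(D)}\psi\ra.
\]
By \eqref{diff} and Lemma \ref{cook} $(b)$, the right-hand side is $O(\la\lambda\ra^{1-\rho})$. So the left-hand side vanishes. Such functions $\psi$ are dense in $L^2$, and $(b)$ is proved.\qed

\section{Proof of Theorems \ref{lattice} and \ref{periodic}}\label{s6}

\subsection{Unboundedness on the lattice}
For the symbol \eqref{disc} we have
\[
\partial_jP=2\sin\xi_j,\qquad\partial_jq=2\sin\xi_j\,(1+\cos^{-2}\xi_j).
\]
The gradients are independent at every point of $\cO$ where $\sin\xi_1\sin\xi_2\neq0$ and $\cos^2\xi_1\neq\cos^2\xi_2$. Hence Theorem \ref{main} $(b)$ applies.

If $W_+$ or $W_-$ is bounded on $\ell^p$, we take it as $A$ and obtain $S=I$. If $A$ is as in the second assertion of Theorem \ref{lattice}, we obtain that the range of $W_+-W_-$ is orthogonal to the range of $A$. The former lies in the absolutely continuous subspace of $H$, in which the latter is dense. So $W_+=W_-$, and again $S=I$. Theorem \ref{lattice} is thus reduced to the following lemma.

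\begin{lemma}\label{transp}
Let $d\geq2$, let $H_0$ be the discrete Laplacian, and let $V$ be static with $\rho>d$. If $S=I$, then $V=0$.
\end{lemma}

\begin{proof}
The operator $V$ is of trace class. The perturbation determinant
\[
\cD(z)=\det\big(I+V(H_0-z)^{-1}\big)
\]
is holomorphic outside $[0,4d]$, tends to $1$ at infinity, and satisfies $\cD(\bar z)=\overline{\cD(z)}$. We use the Birman--Krein theorem \cite[Chapter 8]{yafaev}: for almost every $E\in[0,4d]$ the limits $\cD(E\pm i0)$ exist and are non-zero, and
\[
\det S(E)=\cD(E-i0)/\cD(E+i0),
\]
where $S(E)$ is the fibre of $S$ in the spectral representation of $H_0$. In our case it gives $\cD(E+i0)=\cD(E-i0)$ almost everywhere.

Put $\Lambda(E)=\log(2+1/\mathrm{dist}(E,4\Z))$. We shall prove that
\begin{equation}\label{detb}
|\cD(z)|\lesssim\Lambda(\mathrm{Re}\,z)^{2^d},\qquad\mathrm{Im}\,z>0.
\end{equation}
This majorant is locally integrable. By dominated convergence, $\cD$ then has no jump across the real axis in the sense of distributions. So it is entire, and $\cD\equiv1$. For large $|z|$,
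\[
\log\cD(z)=-\sum_{k\geq1}\frac{\tr(H^k-H_0^k)}{kz^k}.
\]
The coefficients with $k=1,2$ give $\sum_xV(x)=0$ and $4d\sum_xV(x)+\sum_xV(x)^2=0$, whence $V=0$.

To prove \eqref{detb}, write the convolution kernel of $(H_0-z)^{-1}$ as
\[
G(z,x)=i\int_0^\infty e^{itz}k(t,x)\,dt,\qquad k(t,x)=(2\pi)^{-d}\int e^{i(x\cdot\xi-tP(\xi))}\,d\xi.
\]
The image of $d\xi$ under $P$ is a convolution of $d\geq2$ densities, each of which lies in $L^r$ for all $1\leq r<2$. By Young's inequality it has a density in $L^r$ for every finite $r\geq1$. Consequently, for $\tau\geq1$ and $1<r<\infty$,
\begin{equation}\label{short}
\Big|\int_0^\tau e^{itz}k(t,x)\,dt\Big|\lesssim\int\min\Big(\tau,\frac2{|P(\xi)-\mathrm{Re}\,z|}\Big)d\xi\leq C_r\tau^{1/r}.
\end{equation}
The critical points $c\in\{0,\pi\}^d$ of $P$ are non-degenerate, and $P(c)\in4\Z$. Stationary phase, with $e^{ix\cdot\xi}$ regarded as the amplitude, gives for some $N_0=N_0(d)$ and some constants $\alpha_c$
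\[
k(t,x)=t^{-d/2}\sum_c\alpha_ce^{i(c\cdot x-tP(c))}+O\big(\la x\ra^{N_0}t^{-d/2-1}\big),\qquad t\geq1.
\]
We use this for $t\geq\tau=\la x\ra^{N_0}$, and \eqref{short} with $r$ large for $t\leq\tau$. Since $\int_1^\tau t^{-d/2}dt\leq\log\tau$, we get, for every $\eta>0$ and uniformly in $\mathrm{Im}\,z>0$,
\begin{equation}\label{green}
G(z,x)=\sum_cb_c(z)e^{ic\cdot x}+O(\la x\ra^\eta),
\end{equation}
where
\[
b_c(z)=i\alpha_c\int_1^\infty e^{it(z-P(c))}t^{-d/2}\,dt.
\]
Splitting this integral at $t=\max(1,|z-P(c)|^{-1})$ and integrating by parts in the tail, we see that $|b_c(z)|\lesssim\Lambda(\mathrm{Re}\,z)$.

Choose $\eta$ with $d+2\eta<\rho$. By \eqref{green},
\[
|V|^{1/2}(H_0-z)^{-1}|V|^{1/2}\sgn V=\sum_cb_c(z)\Pi_c+Q(z),
\]
where the $\Pi_c$ are fixed operators of rank at most one. The operator $Q(z)$ is of trace class, and both $|\tr Q(z)|$ and its Hilbert--Schmidt norm are bounded uniformly in $z$. Recall that
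\[
|\det(I+Q)|\leq\exp\big(|\tr Q|+\tfrac12\|Q\|_{HS}^2\big)
\]
for every trace class operator $Q$ \cite[Chapter 9]{simon}. Thus the function
\[
(\beta_c)_c\longmapsto\det\Big(I+Q(z)+\sum_c\beta_c\Pi_c\Big)
\]
is bounded on the unit polydisc, uniformly in $z$. It is a polynomial of degree at most one in each of its $2^d$ variables, so its coefficients are uniformly bounded. Its value at $\beta_c=b_c(z)$ is $\cD(z)$, and \eqref{detb} follows.
\end{proof}

\subsection{Unboundedness for time-periodic potentials}
Let $P=|\xi|^2$, so that $q=2P$. Under the hypotheses of Theorem \ref{periodic}, Theorem \ref{main} $(a)$ shows that $S$ or $S^*$ commutes with the group $e^{i\tau H_0}$. In either case $S$ does.

Fix $\hat f\in C_0^\infty(\R^d)$ and a unit vector $\theta$. For large $\lambda$ set
\[
f_\lambda=e^{i\lambda\theta\cdot x/2}f,\qquad u_{\lambda,s}=e^{-i(s/\lambda)H_0}f.
\]
By Galilean invariance, $|e^{-i(s/\lambda)H_0}f_\lambda(x)|=|u_{\lambda,s}(x-s\theta)|$. Integration by parts gives $|u_{\lambda,s}(x)|\leq C_N\la x\ra^{-N}$ for $|x|\geq|s|/2$, uniformly for large $\lambda$. Therefore
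\begin{equation}\label{dom}
\|\la x+s\theta\ra^{-\rho}u_{\lambda,s}\|_2\lesssim\la s\ra^{-\rho},
\end{equation}
and $\cI(e^{i\tau H_0}f_\lambda)=\cI(f_\lambda)\lesssim\lambda^{-1}$. We apply Lemma \ref{born} to $e^{i\tau H_0}f_\lambda$, substitute $t=\tau+s/\lambda$, and use that $S$ commutes with $e^{i\tau H_0}$. The result is
\[
i\lambda\la(S-I)f_\lambda,f_\lambda\ra=\iint V(\tau+s/\lambda,x+s\theta)|u_{\lambda,s}(x)|^2\,dx\,ds+O(\lambda^{-1}).
\]
The left-hand side does not depend on $\tau$. By \eqref{dom} and dominated convergence, neither does the limit of the right-hand side,
\[
\int|f(x)|^2\Big(\int_\R V(\tau,x+s\theta)\,ds\Big)dx.
\]
The inner integral is bounded and continuous in $x$. Letting $|f|^2$ tend to a Dirac mass, we see that $w=V(\tau,\cdot)-V(0,\cdot)$ has zero integral over every line.

Restrict $w$ to an arbitrary affine plane, identified with $\R^2$. Averaging over the lines through each point gives $w*|x|^{-1}=0$. Here $|w|*|x|^{-1}$ is bounded, because $\rho>1$. Every $\phi\in\cS(\R^2)$ whose Fourier transform vanishes near the origin has the form $|x|^{-1}*\psi$ with $\psi\in\cS(\R^2)$, so $\int w\phi=0$. Hence $\hat w$ is supported at the origin and $w$ is a polynomial on the plane. As it decays, it vanishes. This proves Theorem \ref{periodic}.\qed

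\begin{remark}\rm
The $L^p$ bound was used only in \eqref{use}, for frequencies in $B_1\cup B_2$, and the argument above involves only high frequencies. So Theorem \ref{periodic} remains true if boundedness is assumed only for $\chi(D)W_+\chi(D)$ or $\chi(D)W_-\chi(D)$, where $\chi$ is smooth and equal to $1$ outside a ball.
\end{remark}

\section{Sharpness of the results and other Hamiltonians}\label{s7}
The restriction $d\geq2$ in Theorem \ref{lattice} is necessary by \cite{cuccagna}, and static potentials cannot be excluded from the conclusion of Theorem \ref{periodic} by \cite{yajima95}. In these two positive cases $q$ is a function of $P$, so that Theorem \ref{main} imposes no condition. The same happens for static perturbations of a homogeneous symbol of degree $m\geq2$, as in \cite{eg}, since Euler's identity gives $q=\frac m{m-1}P$. We do not know whether a non-zero potential with $1<\rho\leq d$ can have $S=I$ on $\Z^d$, $d\geq2$; this is the only case that Theorem \ref{lattice} leaves open.

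The hypothesis of Theorem \ref{main} $(b)$ can also hold on $\R^d$. If $P(\xi)=\sum_j\phi(\xi_j)$, then $\partial_jq/\partial_jP$ is the value at $\xi_j$ of $2-\phi'\phi'''/(\phi'')^2$. This is not constant for $\phi(t)=t^2+t^4$. Thus for $H_0=-\Delta+\sum_j\partial_j^4$, $d\geq2$, the wave operators are unbounded on every $L^p$, $p\neq2$, unless $S=I$. On the lattice the hypothesis always holds.

\begin{proposition}\label{trig}
Let $d\geq2$, and let $P=\sum_kc_ke^{ik\cdot\xi}$ be a real trigonometric polynomial whose frequencies $\{k:c_k\neq0\}$ span $\R^d$. Then $\det P''\not\equiv0$, and $\nabla P,\nabla q$ are linearly independent at some point of $\cO$.
\end{proposition}

\begin{proof}
By the Cauchy--Binet formula,
\[
\det(-P'')=\sum_{\mathcal B}(\det\mathcal B)^2\prod_{k\in\mathcal B}c_ke^{ik\cdot\xi},
\]
where $\mathcal B$ runs over the bases of $\R^d$ made of frequencies. Choose $w\in\R^d$ so that the numbers $w\cdot k$ are distinct. By the exchange property of bases, exactly one $\mathcal B$ maximizes $\sum_{k\in\mathcal B}w\cdot k$. Its term is not cancelled, so $\det P''\not\equiv0$.

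Suppose that $\nabla q=\mu\nabla P$ on $\cO$ for a scalar function $\mu$, and let $Y=(P'')^{-1}\nabla P$. Differentiating $P''Y=\nabla P$ and $q=Y\cdot\nabla P$, we find
\[
P''\partial_YY=\nabla P-P'''[Y,Y,\cdot]=\nabla q-\nabla P.
\]
Hence
\begin{equation}\label{lines}
\partial_YY=(\mu-1)Y,\qquad\partial_Y\nabla P=\nabla P,\qquad\partial_Yq=\mu q.
\end{equation}
If $q\equiv0$, then $\mu=0$. Integrating \eqref{lines} from a point $\xi\in\cO$ gives $(1-t)\nabla P(\xi+tY(\xi))=\nabla P(\xi)$ for small $t$, and so for all $t$ by analyticity. This is absurd for $t=1$.

Otherwise we work near a point of $\cO$ where $q\neq0$, and there $q=F(P)$. Let $\Sigma$ be a small connected piece of the level set of $P$ through this point. The field $v=Y/q$ satisfies
\[
\partial_vP=1,\qquad\partial_vv=-v/F(P),\qquad\partial_v\nabla P=\nabla P/F(P).
\]
Its integral curves issuing from $\Sigma$ are therefore straight lines, along which $v$ and $\nabla P$ are multiplied by reciprocal factors that do not depend on the starting point. This means that, for $\xi\in\Sigma$ and some function $\phi$ with $\phi'(0)=1$,
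\begin{equation}\label{ruled}
P(\xi+tv(\xi))=\phi(t),\qquad\nabla P(\xi+tv(\xi))=\phi'(t)\nabla P(\xi).
\end{equation}
By analyticity these identities hold for all real $t$. Differentiating the second one along a vector $\zeta$ tangent to $\Sigma$, we get
\[
P''(\xi+tv)(\zeta+t\,\partial_\zeta v)=\phi'(t)P''(\xi)\zeta.
\]
The right-hand side is bounded in $t$. Thus the almost periodic function $t\mapsto P''(\xi+tv)\partial_\zeta v$ tends to zero at infinity, and so it vanishes identically. Taking $t=0$, we see that $v$ is constant on $\Sigma$.

Put $P_\nu=\sum_{k\cdot v=\nu}c_ke^{ik\cdot\xi}$. By \eqref{ruled} each $P_\nu$ is constant on $\Sigma$, and this constant is non-zero for some $\nu\neq0$. For that $\nu$, the modulus $|P_\nu|$ is constant on $\Sigma+\R v$, which has interior points, and hence everywhere. So $P_\nu$ is a single exponential $c_ke^{ik\cdot\xi}$, and $\Sigma$ lies in a hyperplane orthogonal to $k$. Since $v\cdot\nabla P=1$, we have $\nabla P=k/\nu$ on $\Sigma$. Then $P''\zeta=0$ for every tangent vector $\zeta$, which is impossible on $\cO$ when $d\geq2$.
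\end{proof}

Combining this with Theorem \ref{main} $(b)$, we obtain the following.

\begin{corollary}
Let $H_0=P(D)$ on $\Z^d$, $d\geq2$, with $P$ as in Proposition \ref{trig}, and let $V$ be a static or time-periodic potential satisfying \eqref{pot}. If $S\neq I$, then neither $W_+$ nor $W_-$ is bounded on $\ell^p(\Z^d)$ for any $1\leq p\leq\infty$, $p\neq2$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{bs} M. Beceanu and W. Schlag. Structure formulas for wave operators. {\it Amer. J. Math.}, 142:751--807, 2020.

\bibitem{bh} A. Beurling and H. Helson. Fourier--Stieltjes transforms with bounded powers. {\it Math. Scand.}, 1:120--126, 1953.

\bibitem{cm} S. Coleman and J. Mandula. All possible symmetries of the $S$ matrix. {\it Phys. Rev.}, 159:1251--1256, 1967.

\bibitem{cnr} E. Cordero, F. Nicola and L. Rodino. On the global boundedness of Fourier integral operators. {\it Ann. Global Anal. Geom.}, 38:373--398, 2010.

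\bibitem{cuccagna} S. Cuccagna. $L^p$ continuity of wave operators in $\Z$. {\it J. Math. Anal. Appl.}, 354:594--605, 2009.

\bibitem{ew} V. Enss and R. Weder. The geometrical approach to multidimensional inverse scattering. {\it J. Math. Phys.}, 36:3902--3921, 1995.

\bibitem{egg} M. B. Erdo\u{g}an, M. Goldberg and W. R. Green. Counterexamples to $L^p$ boundedness of wave operators for classical and higher order Schr\"odinger operators. {\it J. Funct. Anal.}, 285:110008, 2023.

\bibitem{eg} M. B. Erdo\u{g}an and W. R. Green. The $L^p$-continuity of wave operators for higher order Schr\"odinger operators. {\it Adv. Math.}, 404:108450, 2022.

\bibitem{fefferman} C. Fefferman. The multiplier problem for the ball. {\it Ann. of Math. (2)}, 94:330--336, 1971.

\bibitem{goldberg} M. Goldberg. Strichartz estimates for the Schr\"odinger equation with time-periodic $L^{n/2}$ potentials. {\it J. Funct. Anal.}, 256:718--746, 2009.

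\bibitem{hormander} L. H\"ormander. {\it The Analysis of Linear Partial Differential Operators, Vol. I}. Springer-Verlag, 1983.

\bibitem{ik} H. Isozaki and E. Korotyaev. Inverse problems, trace formulae for discrete Schr\"odinger operators. {\it Ann. Henri Poincar\'e}, 13:751--788, 2012.

\bibitem{keich} U. Keich. On $L^p$ bounds for Kakeya's maximal function and the Minkowski dimension in $\R^2$. {\it Bull. London Math. Soc.}, 31:213--221, 1999.

\bibitem{kt} C. E. Kenig and P. A. Tomas. $L^p$ behavior of certain second order partial differential operators. {\it Trans. Amer. Math. Soc.}, 262:521--531, 1980.

\bibitem{shankar} R. Shankar and E. Witten. $S$ matrix of the supersymmetric nonlinear $\sigma$ model. {\it Phys. Rev. D}, 17:2134--2143, 1978.

\bibitem{simon} B. Simon. {\it Trace Ideals and Their Applications}. Second edition, Amer. Math. Soc., 2005.

\bibitem{sw} A. Soffer and X. Wu. $L^p$ boundedness of the scattering wave operators of Schr\"odinger dynamics with time-dependent potentials and applications. {\it Preprint}, 2020.

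\bibitem{weder} R. Weder. The $W_{k,p}$-continuity of the Schr\"odinger wave operators on the line. {\it Comm. Math. Phys.}, 208:507--520, 1999.

\bibitem{yafaev} D. R. Yafaev. {\it Mathematical Scattering Theory: General Theory}. Amer. Math. Soc., 1992.

\bibitem{yajima77} K. Yajima. Scattering theory for Schr\"odinger equations with potentials periodic in time. {\it J. Math. Soc. Japan}, 29:729--743, 1977.

\bibitem{yajima95} K. Yajima. The $W^{k,p}$-continuity of wave operators for Schr\"odinger operators. {\it J. Math. Soc. Japan}, 47:551--581, 1995.

\bibitem{yajima99} K. Yajima. $L^p$-boundedness of wave operators for two-dimensional Schr\"odinger operators. {\it Comm. Math. Phys.}, 208:125--152, 1999.

\end{thebibliography}
\end{document}
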